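\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[QHD smoothings and the unit cube]{Rational homology disk smoothings of surface singularities and the unit cube}
\author{Claude}
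\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of normal complex surface singularities admitting a rational homology disk smoothing, including their weighted homogeneity. The resolution lattice embeds in $\ZZ^N$ so that every coset meets $\{0,1\}^N$. Reading the embedding as a sequence of blowups produces the three triply infinite families, and counting points of the cube imposes a single equation on the other noncyclic graphs. This equation makes a local system on the link acyclic, which gives weighted homogeneity; it then leaves six families. Four lines and three elliptic surfaces account for the cross ratios and for existence.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,0)$ be a singular point of a normal complex surface. A smoothing of $(V,0)$ is a \emph{rational homology disk smoothing}, or QHD smoothing, if its Milnor fiber has the rational homology of a point. By Wahl~\cite[5.9.1]{Wahl1981} and Looijenga--Wahl~\cite[5.10]{LW}, a cyclic quotient singularity has one if and only if it is of type $\frac1{p^2}(1,pq-1)$.

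Stipsicz--Szab\'o--Wahl~\cite{SSW} used lattice embeddings and several inductions to place the possible resolution graphs in seven classes. Three of these, called $\mathcal A,\mathcal B,\mathcal C$, contain many graphs that do not occur. Bhupal--Stipsicz~\cite{BS} settled the star-shaped graphs family by family with pseudoholomorphic curves, and Fowler~\cite{Fowler} found the analytic types. Beke--Park--Shin--Stipsicz~\cite{BPSS} and Park--Shin~\cite{PS1} proved that all examples are weighted homogeneous. Starting from that theorem, Park--Shin~\cite{PS2} derived the classification again, using characters of canonical covers, Dedekind sums, a classification of log del Pezzo surfaces, and explicit equations for the smoothings.

We prove the whole classification without assuming weighted homogeneity or any of these lists. The main point is a numerical condition on the classes $\mathcal A,\mathcal B,\mathcal C$, which we now state.

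The \emph{weight} of a vertex is minus its self-intersection. We write a star-shaped graph as $(d;\text{arms})$, where $d$ is the central weight and each arm is read outward. Start from
\begin{equation}\label{eq:core}
(1;[l_1],[l_2],[l_3]),\qquad (l_1,l_2,l_3;m)=(3,3,3;3),\ (2,4,4;2),\ (2,3,6;1).
\end{equation}
Give the center the label $g=1$ and the leaves the label $g=0$. Then repeat the following moves any number of times, where $u$ denotes the unique vertex of weight one.
\begin{itemize}
\item \emph{Vertex blowup.} Attach to $u$ a new leaf with label $g(u)-1$.
\item \emph{Edge blowup.} Subdivide an edge $uu'$ by a new vertex with label $g(u)+g(u')$.
\end{itemize}
The new vertex gets weight one, and the weights of its neighbors increase by one. At the end, add $m$ to the weight of the vertex $v$ of weight one. Without the labels, this is the definition of $\mathcal A,\mathcal B,\mathcal C$.

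\begin{maintheorem}[The label condition]\label{thm:A}
If $(V,0)$ admits a QHD smoothing, then its minimal resolution graph is a chain, or lies in one of the families $\cW,\cN,\cM$ of Table~\ref{tab:three}, or arises from the construction above with $g(v)=1$.
\end{maintheorem}

\begin{proof}
This is the combination of Theorems~\ref{thm:nocycle} and~\ref{thm:cycle} below.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{Graphs with three arms.}\label{tab:three}
\begin{tabular}{@{}llll@{}}
\toprule
Name & Graph & Also allowed & Figure in \cite{BS}\\
\midrule
$\cW(p,q,r)$ & $(4;[2^q,p+3],[2^r,q+3],[2^p,r+3])$ & & 1(a)\\
$\cN(p,q,r)$ & $(3;[p+3],[2^r,q+4],[2^q,3,2^p,r+3])$ & $p=-1$ & 1(b),(c)\\
$\cM(p,q,r)$ & $(2;[r+4],[p+3],[2^q,3,2^r,3,2^p,q+4])$ & $p=-1$, $r=-1$ & 1(d)--(g)\\
& $(2;[4],[4],[2^q,3,q+3])$ & & 1(h)\\
& $(2;[3],[6],[2^{q+1},q+3])$ & & 1(i)\\
& $(2;[2],[6],[2^{q+1},q+4])$ & & 1(j)\\
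\bottomrule
\end{tabular}

\medskip
\caption{Graphs with four arms.}\label{tab:four}
\begin{tabular}{@{}llll@{}}
\toprule
Graph & $(P_1,P_2,P_3)$ & $P_4=\lambda$ & Figure in \cite{BS}\\
\midrule
$(3;[3],[3],[3],[2^p,4,p+2])$ & $(0,1,\infty)$ & $\lambda^2-\lambda+1=0$ & 2(a)\\
$(3;[2],[4],[4],[2^p,3,p+2])$ & $(\infty,0,1)$ & $\lambda=1/2$ & 2(b)\\
$(3;[2],[3],[6],[2^p,2,p+2])$ & $(0,1,\infty)$ & $\lambda=9$ & 2(c)\\
\bottomrule
\end{tabular}

\medskip
\begin{minipage}{\linewidth}\footnotesize
\textit{Notes.} The parameters are integers $p,q,r\ge0$, apart from the values marked as also allowed. The symbol $2^k$ stands for $k$ entries equal to $2$, and a string $a,2^{-1},b$ stands for the single entry $a+b-2$. The point $P_i$ is where the $i$-th arm meets the central curve.
\end{minipage}
\end{table}

\begin{maintheorem}[Classification]\label{thm:B}
A normal complex surface singularity admits a QHD smoothing if and only if it is
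\begin{enumerate}
\item a cyclic quotient singularity $\frac1{p^2}(1,pq-1)$ with $p>q>0$ coprime, or
\item the weighted homogeneous singularity with one of the taut graphs of Table~\ref{tab:three}, or
\item the weighted homogeneous singularity with a graph and cross ratio from Table~\ref{tab:four}.
\end{enumerate}
\end{maintheorem}

\begin{proof}
A chain defines a cyclic quotient singularity, and that case was recalled above. By Corollary~\ref{cor:graphs}, any other singularity with a QHD smoothing has a graph from the tables, and is weighted homogeneous if it has four arms. The graphs of Table~\ref{tab:three} are taut by Laufer~\cite{Laufer}, as noted in \cite[Introduction]{Wahl2011}: each belongs to only one singularity, the weighted homogeneous one. For four arms, Theorem~\ref{thm:cross} gives the cross ratio, which determines the analytic type~\cite{Pinkham1977}; the two roots in row 2(a) are exchanged by permuting equal arms. Thus each graph carries at most one singularity with a QHD smoothing, and Theorem~\ref{thm:exist} shows that it carries one.
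\end{proof}

This is the classification theorem of \cite{PS2}. The character inequalities and the explicit equations of that paper are not needed here, and we do not reprove them.

\subsection{Lattices and the unit cube}
Greene--Jabuka~\cite{GJ} and Greene--Owens~\cite[Theorem~6.1]{GO} showed how Heegaard Floer correction terms force every coset of an embedded lattice to meet $\{0,1\}^N$. We combine their condition with adjunction and rationality. The embedding is encoded by a directed graph, modeled on the classical proximity relation; compare Beke--Plamenevskaya~\cite{BP}. This replaces the inductions of \cite{SSW}, from which we take the idea of splitting off the vector $T$ in Section~\ref{sec:cycle}. The equation $g(v)=1$ then says that the cube represents each multiple of $T$ and represents zero only once. It takes the place of the case analysis in \cite{BS} and the arithmetic in \cite{PS2}.

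\subsection{Weighted homogeneity}
Some links with several nodes have Stein QHD fillings~\cite{BPS}, so an analytic argument is needed. We follow \cite{BPSS} in combining Wahl's dimension formula, a lattice bound for $h^1(-K-E)$, and a logarithmic de Rham complex. Divergence and the Scheja--Wiebe criterion appear in \cite{PS1}. Those papers treat arbitrary rational singularities, by means of computation sequences and index-one covers respectively. Here $g(v)=1$ makes the complex acyclic, and one spectral sequence suffices.

\subsection{Cross ratios and existence}
The use of elliptic pencils to explain Fowler's cross ratios is due to Park--Shin~\cite[Section~8]{PS2}. We reach the pencil by Riemann--Roch, with no classification of log del Pezzo surfaces. Existence is proved by Pinkham's method, as in \cite{SSW,BS,Fowler}. The models for $\cW,\cN,\cM$ are the four-line models of \cite{SSW}, and the same three pencils give the other six families at once.

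\subsection*{Organization of the paper}
Sections~\ref{sec:lattice}--\ref{sec:cycle} prove Theorem~\ref{thm:A}. Section~\ref{sec:wh} completes the list of graphs, Section~\ref{sec:cross} finds the cross ratios, and Section~\ref{sec:exist} constructs the smoothings. Results taken from the literature are stated where they are used.

\section{The lattice of a rational homology disk smoothing}\label{sec:lattice}

Until Section~\ref{sec:exist}, we fix a QHD smoothing of $(V,0)$ with Milnor fiber $F$. The singularity is then rational~\cite[Proposition~2.4]{SSW}. Let $X$ be the minimal resolution of a small contractible Stein representative, $K$ its canonical class, $E=\sum E_v$ the exceptional curve, and $\Sigma$ the link. The dual graph $\Gamma$ is a tree with $N$ vertices, of weights $b_v\ge2$. Let $L$ be the lattice of exceptional cycles with the positive form $\langle Z,Z'\rangle=-Z\cdot Z'$. We write $v$ for the class of $E_v$.

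The number $\chi(Z)=-Z\cdot(Z+K)/2$ is positive for every nonzero $Z\in L$. For $Z>0$ this is Artin's criterion~\cite{Artin}, and for $Z<0$ it holds because $K$ is nef. In general $\chi(Z_+-Z_-)\ge\chi(Z_+)+\chi(-Z_-)$ for effective $Z_\pm$ without common components.

We use three facts from topology. A definite intersection form of a closed oriented smooth four-manifold is diagonalizable over $\ZZ$, by Donaldson~\cite{Donaldson}. The correction term $d(\Sigma,\mathfrak s)$ vanishes if the spin$^c$ structure $\mathfrak s$ extends over a rational homology disk, by Ozsv\'ath--Szab\'o~\cite{OS}. For a rational singularity, $4d(\Sigma,\mathfrak s)$ is the maximum of $c_1^2+N$ over the extensions of $\mathfrak s$ to $X$, by N\'emethi~\cite[Theorem~8.3]{Nemethi}.

\begin{proposition}\label{prop:cube}
There is an isometric embedding $L\subset\ZZ^N$ such that, with $\one=(1,\dots,1)$,
\begin{enumerate}
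\item $\langle\one,v\rangle=K\cdot E_v=b_v-2$ for every vertex $v$;
\item every coset of $L$ contains a point of $\{0,1\}^N$;
\item the only point of $\{0,1\}^N$ in $L$ is $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The closed manifold $W=X\cup_\Sigma(-F)$ is negative definite with $b_2=N$. Donaldson's theorem gives $L\subset H_2(W)/\text{torsion}=\ZZ^N$. A vector $c$ with odd coordinates is the Chern class of a spin$^c$ structure on $W$. Its restriction to $\Sigma$ extends over $F$, and the extensions of this restriction over $X$ have Chern classes $c+2L$. Hence the least norm in $c+2L$ is $N$; that is, $c+2L$ meets $\{\pm1\}^N$.

The spin$^c$ structures of the complex manifolds $X$ and $F$ agree on $\Sigma$. Gluing them gives a vector $c_0$ with odd coordinates and $\langle c_0,v\rangle=K\cdot E_v$. Since $|c_0-2Z|^2-|c_0|^2=8\chi(Z)$, it is the shortest vector in $c_0+2L$. So $c_0=\one$ after changing signs of coordinates, which proves (1). For (2), take $c=2z-\one$ with $z$ in the given coset. Finally $\chi(Z)=\frac12\sum_jZ_j(Z_j-1)$ vanishes on $\{0,1\}^N$, which proves (3).
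\end{proof}

\section{The directed graph of the embedding}\label{sec:arrows}

We rewrite the embedding as a directed graph on the vertices of $\Gamma$. Each vertex satisfies
\begin{equation}\label{eq:adj}
\textstyle\sum_jv_j(v_j-1)=2.
\end{equation}
Thus one coordinate of $v$ is $-1$ or $2$, and the others are $0$ or $1$. Two vertices cannot have $-1$ in the same coordinate, since their product would be positive. We may therefore index the coordinates by the vertices so that every $v+e_v$ has nonnegative entries. Draw $(v+e_v)_j$ \emph{arrows} from $j$ to $v$, allowing loops and parallel arrows. Then
\begin{equation}\label{eq:arrows}
v=-e_v+\sum_{j\to v}e_j,\qquad b_v=1+\#\{\text{arrows into }v\},\qquad E=\sum_j(o_j-1)e_j,
\end{equation}
where $o_j$ is the number of arrows out of $j$. A \emph{corner} at $j$ is an unordered pair of distinct arrows out of $j$, and its \emph{ends} are their targets.

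\begin{lemma}\label{lem:corners}
For vertices $v,w$, possibly equal, the number of arrows joining $v$ and $w$ equals the number of corners with ends $v,w$ plus the number of edges of $\Gamma$ joining them.
\end{lemma}

\begin{proof}
For $v\ne w$, expand $\langle v,w\rangle$ using \eqref{eq:arrows}. For $v=w$, expand \eqref{eq:adj}.
\end{proof}

Accordingly, we assign to each corner an arrow joining its ends, called its \emph{base}, using no arrow twice. The unused arrows are exactly the edges of $\Gamma$.

\begin{lemma}\label{lem:connected}
Every nonempty proper set of vertices receives an arrow from its complement. One vertex $s$ has $o_s=3$, and $o_j\in\{1,2\}$ for $j\ne s$.
\end{lemma}

\begin{proof}
Let $S\ne\emptyset$ receive no arrow from outside. Its vertices then form a basis of $\QQ^S$, so $\sum_{j\in S}e_j=\sum_{v\in S}c_vv$ for some $c_v$. This vector has product $b_v-2\ge0$ with each $v\in S$. The inverse of the Gram matrix of $S$ has nonnegative entries, so all $c_v\ge0$. Hence for every $j\in S$ some $v\in S$ has $v_j>0$; that is, $j$ sends an arrow into $S$. Fix one such arrow for each $j$. Together with it, every arrow from $j$ leaving $S$ forms a corner with exactly one end in $S$. By Lemma~\ref{lem:corners}, no edge of $\Gamma$ leaves $S$. So $S$ contains all vertices.

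Taking $S$ to be the set of all vertices, we have also shown that $o_j\ge1$ for all $j$. Counting edges gives $\sum_jo_j-\sum_j\binom{o_j}2=N-1$, or $\sum_j(o_j-1)(o_j-2)=2$. The second assertion follows.
\end{proof}

Let $w_1,w_2,w_3$ be the targets of the arrows out of $s$. We define the \emph{parent} of $j\ne s$ to be the target of its arrow if $o_j=1$, and the source of the base of its corner if $o_j=2$. In both cases $j$ sends an arrow to its parent. Either every sequence of successive parents reaches $s$, or the parent map has a cycle. The next two sections treat these alternatives.

\section{The three triply infinite families}\label{sec:nocycle}

When there is no cycle, the arrows describe a sequence of blowups over a triple point.

\begin{theorem}\label{thm:nocycle}
If the parent map has no cycle, then $\Gamma$ is a chain or lies in $\cW$, $\cN$, or $\cM$.
\end{theorem}

\begin{proof}
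\emph{An auxiliary tree.} Start from the tree with center $s$ and three extra leaves $x_1,x_2,x_3$, where the edge $sx_i$ represents the arrow $s\to w_i$. Insert the other vertices one by one, parents first. If $o_j=1$, attach $j$ as a leaf to its parent. If $o_j=2$, the base of its corner starts at its parent and has not been used, so it is represented by an edge; subdivide this edge by $j$. In either case the new edges represent the arrows out of $j$. Call the resulting tree $\widehat\Gamma$. Identifying each $x_i$ with $w_i$ gives $\Gamma$ together with three more edges
\[
w_1w_2,\qquad w_2w_3,\qquad w_3w_1,
\]
the bases of the corners at $s$. We call these the \emph{triangle}.

Let $\hat b_v$ be one plus the number of later vertices that were adjacent to $v$ when inserted. Let $k_i$ be the number of vertices, including $s$, that were adjacent to $x_i$ when inserted. By \eqref{eq:arrows},
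\begin{equation}\label{eq:weights}
b_v=\hat b_v+\sum_{i:\,w_i=v}k_i.
\end{equation}
Since $b_v\ge2$, every vertex with $\hat b_v=1$ is one of the $w_i$. No two such vertices are adjacent in $\widehat\Gamma$.

\emph{No vertex has $o_j=1$.} Suppose otherwise, and let $S$ consist of $j$ and its descendants. By induction on the insertions, every edge meeting $S$ represents an arrow out of $S$, and $S$ spans a subtree joined to the rest of $\widehat\Gamma$ by one edge, which ends at the parent of $j$. So $|S|$ edges of $\widehat\Gamma$ meet $S$. The last vertex of $S$ has $\hat b=1$, so the number $h$ of indices with $w_i\in S$ is positive. If $h=3$, the triangle lies in the subtree $S$, which is absurd. If $h\le2$, the identification adds $h$ edges meeting $S$, and $h+1$ edges of the triangle meet $S$. Then only $|S|-1$ edges of $\Gamma$ meet $S$. This is impossible, since $\Gamma$ is connected and $s\notin S$.

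Thus $E=\one+e_s$, and the valency of $v$ in $\Gamma$ is
\[
b_v-\langle v,E\rangle=2+\delta_{v,s}-\#\{i:w_i=v\}.
\]
If $s$ is one of the $w_i$, then $\Gamma$ is a chain. Assume it is not. Valencies are then positive, so the $w_i$ are distinct.

\emph{The position of the $w_i$.} The tree $\widehat\Gamma$ has three arms. Let $A_i$ be the chain strictly between $s$ and $x_i$, read outward, and let $c\ge1$ of these chains be nonempty. Each nonempty $A_i$ contains a vertex with $\hat b=1$, hence some $w_j$. So at most $3-c$ edges of the triangle lie inside the chains. Any other edge of the triangle joins the last vertex of a nonempty $A_i$ to $x_i=w_i$, and there are at most $c$ of those. Both bounds must be attained. Hence the $w_j$ form a final segment of each nonempty chain, and up to numbering there are three cases.
\begin{itemize}
\item $c=3$: the chain $A_i$ ends in $w_{i+1}$, with indices modulo $3$.
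\item $c=2$: the chain $A_1$ ends in $w_2,w_3$, and $A_2$ ends in $w_1$.
\item $c=1$: the chain $A_1$ ends in $w_1,w_2,w_3$.
\end{itemize}
If $A_i$ is empty, then $k_i=1$ and $w_i$ is a leaf of $\Gamma$ adjacent to $s$.

\emph{The weights.} An insertion creates one vertex with $\hat b=1$ and destroys at most one. So if a chain has only one such vertex, every insertion in it was adjacent to the previous one. The number of vertices beyond the newest one grows by one when we insert on its inner side, and otherwise stays the same. With no, one, or two inner insertions, the weights $\hat b$ along the chain are
\[
[2^q,1],\qquad[2^q,3,2^p,1,p+2],\qquad[2^q,3,2^r,3,2^p,1,p+2,r+3].
\]
In the last two shapes $p\ge0$ and $q,r\ge-1$. For $q=-1$, the rule for $2^{-1}$ is applied to the weight of $s$, which is otherwise $1+c$. If a chain has two vertices with $\hat b=1$, they are the last and the third last, and blowing down the last gives the second shape.

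Now delete the triangle and apply \eqref{eq:weights}. For $c=3$ the chains are $[2^q,1]$, $[2^r,1]$, $[2^p,1]$, with $k_i=q+2,r+2,p+2$, and $\Gamma=\cW(p,q,r)$ after naming the parameters suitably. For $c=2$ we have $A_2=[2^r,1]$ and $k_2=r+2$. The cases with $c\le2$ are
\[
\begin{array}{c|l|c|l}
c&A_1&k_1&\Gamma\\\hline
2&[2^{q+1},1]&q+3&\cN(-1,q,r)\\
2&[2^q,3,2^p,1,p+2]&q+3&\cN(p,q,r)\\
1&[2^{q+2},1]&q+4&\cM(-1,q,-1)\\
1&[2^q,3,2^{r+1},1,r+3]&q+3&\cM(-1,q,r)\\
1&[2^q,3,2^r,3,2^p,1,p+2,r+3]&q+3&\cM(p,q,r)\\
1&[2^q,3,2^r,1,r+3,1]&q+4&\cM(-1,q,r).
\end{array}
\]
The value $q=-1$ gives nothing new, since $\cM(p,-1,r)=\cN(p,r,0)$ and $\cN(p,-1,r)=\cW(p,0,r)$. The case $q=r=-1$ of the fourth row does not occur, as $A_1$ would have only two vertices.
\end{proof}

\section{The label condition}\label{sec:cycle}

A cycle of parents leads to the graphs \eqref{eq:core}, and the cube then determines the last label.

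\begin{theorem}\label{thm:cycle}
If the parent map has a cycle, then $\Gamma$ arises from the construction in the introduction with $g(v)=1$. The number $f$ of vertex blowups equals the number of vertices with $o_j=1$.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:core} and~\ref{lem:count}, proved below.
\end{proof}

Let $J$ be a cycle of the parent map. Since $s\notin J$, Lemma~\ref{lem:connected} gives an arrow $j\to v$ with $j\in J$ and $v\notin J$. As $v$ is not the parent of $j$, the base of the corner at $j$ goes from that parent to $v$. Going around the cycle, we see that every vertex of $J$ sends one arrow to its parent, one to $v$, and no others. Hence $T=\sum_{j\in J}e_j$ is orthogonal to $v-T$ and to all vertices other than $v$.

Put $v'=v-T$, and $w'=w$ for $w\ne v$. This deletes the arrows from $J$ to $v$ and preserves \eqref{eq:adj}, \eqref{eq:arrows}, and the products of distinct vertices. We get a weighted tree $\Gamma'$, which differs from $\Gamma$ in that the weight of $v$ is lowered by $|J|$. Its $N$ vectors lie in $T^\perp$ and so are dependent. By the Perron--Frobenius theorem, their integral relations are the multiples of a single relation
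\begin{equation}\label{eq:relation}
\textstyle\sum_wn_ww'=0,\qquad n_w\in\ZZ_{>0}.
\end{equation}

\begin{lemma}\label{lem:core}
The tree $\Gamma'$ is obtained from a graph \eqref{eq:core}, with center $s$ and $m=|J|$, by the moves in the introduction, and $v$ is its vertex of weight one. The vertices with $o_j=1$ in $\Gamma$ are those created by vertex blowups.
\end{lemma}

\begin{proof}
In this proof $b_w$ and $o_j$ refer to $\Gamma'$ and its blowdowns. Pairing \eqref{eq:relation} with $\one$ gives $\sum n_w(b_w-2)=0$, whereas $\sum(b_w-2)=\sum(o_j-1)>0$. So some vertex $u$ has weight one; in $\Gamma'$ it can only be $v$. Its vector is $-e_u$. It receives no arrows, and its neighbors are its $o_u$ targets.

If $u\ne s$, delete this vector and the coordinate $u$. This blows down a vertex of valency at most two. It preserves \eqref{eq:adj}, \eqref{eq:arrows}, \eqref{eq:relation}, the set $J$, and the remaining $o_j$. So there is again a vertex of weight one, necessarily a former neighbor of $u$. It is unique, since two would be adjacent while $\langle e_i,e_j\rangle=0$. Continue until $s$ has weight one.

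Now $s$ has neighbors $w_1,w_2,w_3$, of weights $l_1\le l_2\le l_3$, say. Pairing the relation with $s$ and $w_i$ gives $n_s=\sum_in_{w_i}$ and $l_in_{w_i}\ge n_s$, with equality only if $w_i$ is a leaf. Therefore
\[
n_s=\sum_{w\ne s}n_w(b_w-2)\ge\sum_in_{w_i}(l_i-2)\ge3n_s-2n_s.
\]
Equality holds, so the $w_i$ are leaves and $\sum1/l_i=1$. Write $e_i=e_{w_i}$. The vectors $w_i-e_s\in\ZZ^3$ satisfy \eqref{eq:adj} and have norms $l_i-1$ and pairwise products $-1$. This determines them up to numbering, and $T$ spans their orthogonal complement:
\begin{equation}\label{eq:vectors}
\begin{array}{c|ccc|c}
(l_1,l_2,l_3)&w_1-e_s&w_2-e_s&w_3-e_s&T\\\hline
(3,3,3)&e_2-e_1&e_3-e_2&e_1-e_3&e_1+e_2+e_3\\
(2,4,4)&-e_1&e_1+e_3-e_2&e_1+e_2-e_3&e_2+e_3\\
(2,3,6)&-e_1&e_1-e_2&e_1+2e_2&e_3.
\end{array}
\end{equation}
Thus $|J|=m$. Once the arrows from $J$ to $v$ are restored, each $w_i$ sends two arrows. This proves the last assertion.
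\end{proof}

Let $s=v_0,v_1,\dots,v_k=v$ be the successive vertices of weight one. No arrow of $\Gamma'$ leaves $J$. List the vertices outside $J$ as $v_k,\dots,v_0$, followed by the $w_i\notin J$ in increasing order. In $\Gamma'$, each of them receives arrows only from earlier members of the list, at most one from each, and each except $v$ receives at least one.

Let $\kappa_j$ be the number of directed paths in $\Gamma'$ that start at $j$ and avoid $J$, the trivial path included. For $j\in J$ we have $\kappa_j=0$ and $n_j=1$. For $j\notin J$ we have $\kappa_j=1+\sum_{j\to w}\kappa_w$, while the $j$-th coordinate of \eqref{eq:relation} reads $n_j=\sum_{j\to w}n_w$. It follows that
\begin{equation}\label{eq:label}
g(j)=n_j-\kappa_j-1,\qquad\sum_w\kappa_ww'=T-\one.
\end{equation}
Indeed, $n_j-\kappa_j-1$ vanishes on $J$, and elsewhere it equals $o_j-2$ plus the sum of its values at the targets of $j$. So it is $0$ at each $w_i$, is $1$ at $s$, and obeys the two rules for labels. The second identity is checked coordinate by coordinate.

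\begin{lemma}\label{lem:count}
We have $g(v)=1$.
\end{lemma}

\begin{proof}
We work in $\ZZ^N/L$. A cycle $\sum c_ww=\sum c_ww'+c_vT$ is a multiple of $T$ exactly when $(c_w)$ is a multiple of $(n_w)$. So $T$ has order $n_v$.

For $j\notin J$, let $\mu_j$ be the number of directed paths from $v$ to $j$ in $\Gamma'$, so that $\sum\mu_j=\kappa_v$. Since $v=T-e_v$, formula \eqref{eq:arrows} gives $e_j\equiv\mu_jT$ by induction along the list. Moreover $\mu_v=1$, and each later $\mu_j$ is positive and at most the sum of the earlier ones. Hence the subset sums of the $\mu_j$ are $0,1,\dots,\kappa_v$.

Let $z\in\{0,1\}^N$ be congruent to a multiple of $T$. All products of $T$ with $L+\ZZ T$ are divisible by $|J|$, so $z$ is constant on $J$. Thus the multiples of $T$ represented by nonzero points of the cube are exactly
\[
T,\ 2T,\ \dots,\ (\kappa_v+1)T.
\]
By Proposition~\ref{prop:cube}, these include every nonzero multiple of $T$ and do not include zero. Therefore $n_v=\kappa_v+2$.
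\end{proof}

\section{Weighted homogeneity and the remaining graphs}\label{sec:wh}

We keep the notation of Section~\ref{sec:cycle} and show that a vertex blowup forces a $\CC^*$-action.

\begin{theorem}\label{thm:wh}
In the situation of Theorem~\ref{thm:cycle}, suppose that $f\ge1$. Then $(V,0)$ is weighted homogeneous, and its QHD smoothing components have dimension one.
\end{theorem}

Put $\cL=\cO_X(-K-E)$ and $\cS=\Theta_X(-\log E)$. A rational singularity is $\QQ$-Gorenstein, so there is a multivalued two-form $\omega$ on $X\setminus E$ such that some power $\omega^\nu$ generates $\omega_V^{[\nu]}$. Declaring $\omega^{-1}$ to be flat defines an integrable logarithmic connection on $\cL$. Its residue along $E_w$ is the log discrepancy $a_w$, defined by $\one=\sum(1-a_w)w$. Its de Rham complex is
\begin{equation}\label{eq:DR}
\cL\longrightarrow\cS\xrightarrow{\ \operatorname{div}\ }\cO_X,\qquad\operatorname{Lie}_\xi\omega=(\operatorname{div}\xi)\,\omega.
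\end{equation}
Let $\LL$ be the local system of flat sections on $X\setminus E$. If no residue is a positive integer, the hypercohomology of \eqref{eq:DR} is $H^*(\Sigma,\LL)$, by Deligne~\cite[II, 3.13--3.14]{Deligne}.

\begin{lemma}\label{lem:acyclic}
If $f\ge1$, the hypercohomology of \eqref{eq:DR} vanishes.
\end{lemma}

\begin{proof}
Equations \eqref{eq:relation}, \eqref{eq:label}, and $g(v)=1$ give $\sum_w(g(w)+1-n_w/n_v)w=\one$. Hence
\[
a_w=n_w/n_v-g(w).
\]
We have $n_{w_i}<n_{v_0}\le\dots\le n_{v_k}$, and the sequence $n_{v_i}$ increases exactly at the edge blowups. There is at least one edge blowup, since otherwise $g(v)=1-f$. Let $v_h$ be created by the last one. Then $a_w$ is an integer exactly on $R=\{v_h,\dots,v_k\}$, where $a_{v_i}=i-k\le0$. So Deligne's theorem applies, and $\LL$ has trivial monodromy around $E_w$ exactly for $w\in R$.

Cut $\Sigma$ along the plumbing tori. The piece belonging to $w\notin R$ and its boundary tori are circle bundles with nontrivial monodromy along the fiber, so $\LL$ is acyclic on them. It remains to consider the union $\Sigma_R$ of the other pieces. The set $R$ is a chain, joined to the rest of $\Gamma$ by two edges at $v_h$. So there is a Seifert fibration $\pi$ of $\Sigma_R$ over an annulus, with at most one singular fiber. The class of each fiber is a combination of meridians of curves in $R$, so $\LL$ is trivial on it. Thus $\pi_*\LL$ and $R^1\pi_*\LL$ are local systems of rank one on the annulus. Their monodromy is that of $\LL$ around a neighbor of $v_h$ outside $R$, so they are acyclic. The Leray and Mayer--Vietoris sequences finish the proof.
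\end{proof}

\begin{lemma}\label{lem:h1}
We have $h^1(\cL)\le f$.
\end{lemma}

\begin{proof}
Starting from $Z=0$, add a curve $E_w$ to $Z$ whenever $\cL(-Z)$ has negative degree on it. The process stops, because $Z$ stays below any effective $Z'$ with $\cL(-Z')$ nef. By construction $H^0(\cL|_Z)=0$. A nef line bundle on a resolution of a rational singularity has no first cohomology~\cite[Theorem~12.1]{Lipman}, so $H^1(\cL(-Z))=0$. Riemann--Roch and \eqref{eq:arrows} give, in the coordinates of $\ZZ^N$,
\[
h^1(\cL)=-\chi(\cL|_Z)=(K+E)\cdot Z-\chi(Z)=\sum_j\Bigl((2-o_j)Z_j-\tfrac12Z_j(Z_j-1)\Bigr).
\]
A summand is at most $1$ if $o_j=1$, and at most $0$ if $o_j$ is $2$ or $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wh}]
By Wahl~\cite[Theorem~8.1]{Wahl2011}, a QHD smoothing component has dimension $h^1(\cS)+\sum(b_w-3)$. This dimension is positive, and $\sum(b_w-3)=\sum(o_j-2)=1-f$. Hence
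\[
h^1(\cS)\ge f\ge h^1(\cL).
\]
Coherent sheaves on $X$ have no cohomology above degree one, and $H^1(\cO_X)=0$. By Lemma~\ref{lem:acyclic}, the spectral sequence of \eqref{eq:DR} therefore gives an exact sequence
\[
H^0(\cS)\xrightarrow{\ \operatorname{div}\ }H^0(\cO_X)\longrightarrow H^1(\cL)\longrightarrow H^1(\cS)\longrightarrow0.
\]
Consequently $h^1(\cS)=h^1(\cL)=f$, the component has dimension one, and there is a vector field $\xi$ with $\operatorname{div}\xi=1$.

This field is a derivation of $\cO_{V,0}$ preserving the maximal ideal $\fm$. By Scheja--Wiebe~\cite{SW}, a normal surface singularity is weighted homogeneous if it has such a derivation which is not nilpotent on $\fm/\fm^2$. Suppose that $\xi$ were nilpotent there. The image of $(\Omega^2_V)^{\otimes\nu}$ in $\omega_V^{[\nu]}$ is $I\omega^\nu$ for a nonzero ideal $I$. The Lie derivative acts nilpotently on $I\omega^\nu/\fm I\omega^\nu$, which is a quotient of $(\bigwedge^2\fm/\fm^2)^{\otimes\nu}$. But this action is $\xi+\nu$ on $I/\fm I$, and $\xi$ is nilpotent on $I/\fm I$ by the Artin--Rees lemma. This is a contradiction.
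\end{proof}

\begin{corollary}\label{cor:graphs}
If $\Gamma$ is not a chain, it occurs in Table~\ref{tab:three} or~\ref{tab:four}. In the second case the conclusions of Theorem~\ref{thm:wh} hold.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:nocycle}, we may assume that Theorem~\ref{thm:cycle} applies. With no blowups, $\Gamma$ is $\cW(0,0,0)$, $\cN(-1,0,0)$, or $\cM(-1,0,-1)$.

Suppose that there are $q+1\ge1$ blowups and $f=0$. They all take place between $s$ and one leaf, of weight $l$ say, whose labels are $1$ and $0$. The label of the newest vertex never decreases, and it becomes $2$ as soon as we blow up an edge not containing the leaf. So every blowup is next to the leaf. The central weight of $\Gamma$ is $2$, and the arm $[l]$ is replaced by
\begin{equation}\label{eq:arm}
[2^q,\,m+1,\,q+l+1].
\end{equation}
If $l=l_3$, the three graphs \eqref{eq:core} give $\cM(0,q,-1)$, $\cM(-1,q,0)$, and $\cM(-1,q+1,-1)$. The three cases with $l<l_3$ are 1(h), 1(i), and 1(j).

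Suppose that $f\ge1$. By Theorem~\ref{thm:wh}, $\Gamma$ is star-shaped, necessarily with center $s$. A vertex blowup following an edge blowup would create a second vertex of valency three. So the vertex blowups come first, and $g(v_i)=1-i$ for $i\le f$. All later blowups take place between $v_{f-1}$ and $v_f$. Since $g(v)>0$, we have $f=1$, and at least one edge blowup follows. After the first blowup, $s$ has weight $2$, and $v_1$ is a leaf of weight $1$ and label $0$. The previous argument now gives central weight $3$ and a fourth arm \eqref{eq:arm} with $l=1$. This is Table~\ref{tab:four}.
\end{proof}

\section{Compactification and the cross ratios}\label{sec:cross}

Let $\Gamma$ be the star-shaped graph of a rational singularity, with central weight $d$ and $t$ arms. The \emph{complementary chain} of an arm with continued fraction $n/a$ is the chain with continued fraction $n/(n-a)$. A \emph{$\Gamma$-surface} is a smooth projective surface $Y$ with $b_1(Y)=0$, together with a star-shaped configuration $C+D_1+\dots+D_t$ of smooth rational curves whose classes form a basis of $H^2(Y,\QQ)$, where $C^2=d-t$ and the $D_i$ are the complementary chains.

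\begin{theorem}[Pinkham~\cite{Pinkham1978}; see {\cite[Theorem~8.1]{SSW}} and {\cite[Section~1]{Wahl2021}}]\label{thm:pinkham}
\leavevmode
\begin{enumerate}
\item Let a weighted homogeneous singularity with graph $\Gamma$ have a $\CC^*$-equivariant QHD smoothing whose parameter has positive weight. Then there is a $\Gamma$-surface on which $C$, marked by the points $C\cap D_i$, is isomorphic to the marked central curve.
\item If a rational $\Gamma$-surface exists, then some weighted homogeneous singularity with graph $\Gamma$ admits a QHD smoothing.
\end{enumerate}
\end{theorem}

By Beauville~\cite{Beauville}, each quadruple in \eqref{eq:core} belongs to exactly one elliptic surface over $\mathbb P^1$ with a section and singular fibers $I_{l_1},I_{l_2},I_{l_3},I_m$. The equations and the singular parameters, in this order, are
\begin{equation}\label{eq:beauville}
\begin{array}{c|l|l}
(3,3,3;3)&x^3+y^3+z^3=3uxyz&u=1,\ e^{2\pi i/3},\ e^{4\pi i/3},\ \infty\\
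(2,4,4;2)&y^2=x(x-1)(x-u^2)&u=1,\ 0,\ \infty,\ -1\\
(2,3,6;1)&(x+y)(y+z)(z+x)+uxyz=0&u=1,\ 0,\ \infty,\ -8.
\end{array}
\end{equation}
These four points have the cross ratios of Table~\ref{tab:four}: the first set is equianharmonic, and for the others use the coordinates $u/(u-1)$ and $1-u$.

\begin{theorem}\label{thm:cross}
If $(V,0)$ admits a QHD smoothing and its graph is in Table~\ref{tab:four}, then its cross ratio is the one listed there.
\end{theorem}

\begin{proof}
\emph{The surface.} The semiuniversal deformation is $\CC^*$-equivariant~\cite{Pinkham1974}, and the smoothing component is a curve by Corollary~\ref{cor:graphs}. Over its normalization we get an equivariant QHD smoothing with a parameter $\tau$. The weight of $\tau$ is positive, by the following argument from \cite[Section~3]{PS2}. Let $y_1,y_2,y_3,\dots$ be minimal homogeneous generators of the ring of $V$, in order of increasing weight. If $\operatorname{wt}\tau\le0$, then $y=0$ lies on every fiber. The general fiber is smooth there, so some equation contains a term $\tau^hy_i$ with $i\le3$. Thus $V$ has a relation of weight at most $\operatorname{wt}y_3$. Having no linear term, it involves only $y_1,y_2$, and factoring it gives $y_1^\alpha=cy_2^\beta$ with $\alpha,\beta$ coprime. By normality, $y_1$ and $y_2$ are proportional to powers of one element, contrary to minimality.

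Let $Y$ be the $\Gamma$-surface from Theorem~\ref{thm:pinkham}(1). Here $C^2=-1$, $D_i=[2^{l_i-1}]$ for $i\le3$, and
\[
D_4=[p+2,2^{m-2},3,2^p].
\]
Let $H$ be the first component of $D_4$, and $G_1,\dots,G_p$ its last $p$ components in order. Since $b_1(Y)=0$ and $H^2(Y,\QQ)$ is spanned by curves, $\chi(\cO_Y)=1$.

\emph{A nef class.} Define integral classes
\[
A=-K_Y-D_4,\qquad M=-K_Y+(p+1)A+\sum_{i=1}^piG_i.
\]
By adjunction, $A$ has degree one on each end of $D_4$, or two if $D_4=H$, and degree zero on the other curves of the configuration. It follows that $M$ has degree one on $C$ and $H$, and degree zero on the others. Writing $D_{ij}$ for the $j$-th component of $D_i$ and comparing degrees, we find
\begin{equation}\label{eq:M}
M\equiv C+\sum_{i\le3}\sum_j(1-j/l_i)D_{ij}.
\end{equation}
So $M$ is nef, $M^2=-K_Y\cdot M=1$, and $M\cdot A=0$. Expanding the last product gives $(p+2)(A^2+1)=0$, so $A^2=-1$.

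Contract $(-1)$-curves of $M$-degree zero until none is left, obtaining $Y_0$. By \eqref{eq:M}, these curves are disjoint from $C+D_1+D_2+D_3$. Riemann--Roch gives an effective divisor in $|K_{Y_0}+M|$, and its $M$-degree is zero. If it were nonzero, it would have negative square by the Hodge index theorem. A component meeting it negatively would then be a $(-1)$-curve of $M$-degree zero. Hence $M\sim-K_{Y_0}$, and $Y_0$ is a weak del Pezzo surface of degree one.

The image of $A$ is orthogonal to $K_{Y_0}$, so its square is even and nonpositive. That square is also at least $-1$, so the image is zero. Therefore the image $G$ of $D_4$ belongs to $|M|$. By \eqref{eq:M}, the components of $G+D_1+D_2+D_3$ span $H^2(Y_0,\QQ)$, which has dimension $9$. The three chains have $9-m$ components, so $G$ has at least $m$.

\emph{The pencil.} The pencil $|M|$ has a single base point, and blowing it up gives a relatively minimal elliptic surface with a section and Euler number $12$; see \cite[Chapter~8]{Dolgachev}. Each of $D_1,D_2,D_3$ lies in a member. If the base point were on $C$, it would be $P_4$. These members would then meet $C$ twice and so contain it. They would coincide, and the resulting member would contain $C$ once and have degree at least $-1+3$ on it, contrary to $M\cdot C=1$.

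So $C$ is a section. The fibers through $P_1,\dots,P_4$ are singular and have at least $l_1,l_2,l_3,m$ components. A singular fiber with $n$ components has Euler number at least $n$, with equality only for $I_n$. As $l_1+l_2+l_3+m=12$, the singular fibers are exactly $I_{l_1},I_{l_2},I_{l_3},I_m$. The theorem follows from \eqref{eq:beauville}.
\end{proof}

\section{Construction of the smoothings}\label{sec:exist}

One operation on curve configurations produces all the surfaces we need.

\begin{theorem}\label{thm:exist}
Every graph in Tables~\ref{tab:three} and~\ref{tab:four} is the graph of a weighted homogeneous singularity admitting a QHD smoothing.
\end{theorem}

\begin{proof}
A star-shaped graph of rational curves with arms $n_i/a_i$ is negative definite and rational if $d>\sum a_i/n_i$ and $kd-\sum\lceil ka_i/n_i\rceil\ge-1$ for all $k\ge0$; see \cite{Pinkham1977}. Both conditions hold here, since either $d\ge t$, or $d=t-1$ and two arms have $a_i/n_i\le1/2$. By Theorem~\ref{thm:pinkham}(2), it suffices to construct rational $\Gamma$-surfaces. The intersection matrix of $C+\sum D_i$ is nondegenerate, so the basis condition only asks that the number of curves be $b_2(Y)$.

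Given a transverse crossing of two branches $B,B'$ of a configuration, let $(B,B';k)$ be the following operation. Blow up the crossing, then blow up $k$ more times at the point over it on the transform of $B$, and add all the new curves except the last to the configuration. This separates the branches and attaches a chain $[2^k]$ to $B'$. It lowers $B^2$ by $k+1$ and $B'^2$ by $1$; if the branches lie on one curve, it lowers the square of that curve by $k+4$. The number of curves minus $b_2$ drops by one.

\emph{The families $\cW,\cN,\cM$.} Take four general lines $C,B_1,B_2,B_3$ in $\mathbb P^2$ and perform three operations:
\[
\begin{array}{c|l|l}
&\text{operations}&\text{chains attached to }C\\\hline
\cW&(B_1,B_2;q+1),\ (B_2,B_3;r+1),&[q+2,2^{p+1}],\ [r+2,2^{q+1}],\\
&(B_3,B_1;p+1)&[p+2,2^{r+1}]\\\hline
\cN&(B_1,B_3;q+2),\ (B_2,C;p+2),&[2^{p+2}],\ [r+2,2^{q+2}],\\
&(B_3,B_2;r+1)&[q+2,p+3,2^{r+1}]\\\hline
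\cM&(B_1,B_3;q+2),\ (B_2,C;r+3),&[2^{r+3}],\ [2^{p+2}],\\
&(B_3,C;p+2)&[q+2,r+3,p+3,2^{q+2}].
\end{array}
\]
These are the complementary chains, also when a parameter is $-1$, and $C^2=1,0,-1$ respectively.

\emph{The other six families.} These have an arm \eqref{eq:arm}, with $l=1$ for four arms and $l$ one of the $l_i$ for three arms. Its complementary chain is
\begin{equation}\label{eq:dual}
[q+2,2^{m-2},3,2^{q+l-1}].
\end{equation}
Take the corresponding rational elliptic surface \eqref{eq:beauville}, with zero section $O$. Its Mordell--Weil group is $(\ZZ/3)^2$, $\ZZ/4\times\ZZ/2$, or $\ZZ/6$ by \cite{MP}. Let $C$ be a section of order $l_3$. A nonzero torsion section is disjoint from $O$, and Shioda's height formula~\cite{Shioda} gives $\sum j(n-j)/n=2$, where the section meets the $j$-th component of each fiber $I_n$. In particular, torsion injects into the product of the component groups, so $C$ has order $l_3$ there. Up to permuting equal fibers, the only solution of that order has $j=\pm1$ in each $I_{l_i}$ and $j=0$ in $I_m$. Thus $C$ and $O$ meet the same component $H$ of $I_m$.

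Form a configuration from $C$, the fiber $I_m$, and the three chains $[2^{l_i-1}]$ obtained by omitting the identity component of $I_{l_i}$. Contract $O$, leaving ten curves on a surface with $b_2=9$. If $l>1$, also drop the chain in $I_l$ from the configuration, and contract the $l-1$ components of $I_l$ that miss $C$, starting at the identity component and moving away from $C$. The number of curves still exceeds $b_2$ by one. Each of the $l$ contractions raises $H^2$ by one and leaves the rest of the configuration unchanged. So now $H^2=l-2$ if $m>1$, and $H$ is nodal with $H^2=l$ if $m=1$.

Finally, perform $(B,B';q+l-1)$ at a node of $I_m$, with $B$ a branch of $H$. This turns $I_m$ into the chain \eqref{eq:dual}, beginning at $H$. Since $C^2=-1=d-t$, the result is a $\Gamma$-surface.
\end{proof}

\end{document}
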